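\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\title{L\'evy processes started from $-\infty$\\ without a moment condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\proof{\noindent{\bf Proof:}\hskip10pt}
\def\QED{\hfill $\Box$\medskip}
\def\R{\mathbb{R}}
\def\up{^{\uparrow}}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\maketitle

\begin{abstract}
Bertoin and Savov proved that a L\'evy process with integrable ladder heights, seen from its first passage above a high level $z$, converges to a spatially stationary process which comes from $-\infty$. We remove the integrability assumption. Their time-reversal identity holds, under a sigma-finite measure, as soon as the process does not drift to $-\infty$. Conditionally on a bounded overshoot, the limit theorem always holds as $z\to\infty$ outside a set of density zero, for whose size we obtain the optimal exponent. No level has to be excluded when the process is recurrent, or when the truncated mean of the ladder height grows at most logarithmically, and this rate is sharp. The convergence is in total variation exactly when the resolvent is not singular.
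\end{abstract}

\section{Introduction}

A classical consequence of Blackwell's renewal theorem is that the overshoot $O_z$ of a real L\'evy process $\xi$ above the level $z$ converges in law as $z\to\infty$, provided that the ascending ladder height has a finite mean. Bertoin and Savov \cite{BS} lifted this to paths. Seen from its first passage above $z$, the process converges to a limit which is indexed by $\R$, comes from $-\infty$, and is stationary in space. The past of the limit is obtained by reversing $\xi$ conditioned to stay positive, which extends Williams' relation between Brownian motion and the three-dimensional Bessel process.

This theorem has been carried over to processes that fulfill Cram\'er's condition \cite{BB}, to Markov additive processes \cite{DDK,KRSY} and to general time-changes \cite{BDS}. D\"oring and Trottner \cite{DT} gave sufficient conditions for the overshoots to converge in total variation. All these limit theorems require a ladder height with finite mean (after exponential tilting in Cram\'er's case). Without it, $O_z$ tends to infinity in probability and the limits degenerate; see Section 2 of \cite{BDS}.

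The purpose of this work is to show that the stationary process still describes the passages which occur with a moderate overshoot, and to determine in what sense. We assume only that $\xi$ does not drift to $-\infty$ and, as in \cite{BS}, that it is not a compound Poisson process. The stationary process is then defined under a sigma-finite measure. We bias the law of $\xi$ by $\e^{-\theta O_z}$, or condition on a bounded overshoot, and write $m(K)$ for the mean ladder height truncated at $K$. Our main result, Theorem \ref{T2}, states that the levels $z\leq Z$ at which the path is not close to the stationary process form a set of Lebesgue measure
$$O\Big(\inf_{K\geq 1}\big\{m(K)^2+Z\,m(K)/K\big\}\Big)=o(Z)\,.$$
It also states that convergence holds along all levels when $\xi$ is recurrent or when $m(K)=O(\log K)$. This covers the case of \cite{BS}, where $m$ is bounded, and every centered L\'evy process.

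One would like to dispense with exceptional levels in general, but Theorem \ref{T3} shows that this is impossible. The rate $\log K$ cannot be replaced by a larger one, recurrence cannot be replaced by oscillation, and the bound $o(Z)$ cannot be improved. When $m(K)=O(K^{\beta})$, our upper and lower bounds have the same exponent, although a logarithmic gap remains between them. Processes which drift to $-\infty$ are treated only under Cram\'er's condition.

These questions are related to the strong ratio limit property of renewal sequences, for which we refer to \cite{GOR}, and to \cite{Do2} in connection with killed random walks. The idea that ratio limits survive along a set of density one goes back to Molchanov \cite{Mo} for countable Markov chains, and to Garsia and Lamperti \cite{GL} under regular variation, where much more is now known \cite{CaD}. For renewal processes with a finite mean, the link between total variation and non-singularity is classical \cite{As}. Our estimate of the exceptional set is in the spirit of the entropy proofs of Liouville theorems.

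Section 2 extends the time-reversal identity and the spatial stationarity of \cite{BS}. Sigma-finite two-sided processes of this kind belong to the general theory of duality (see \cite{Mi}, and \cite{DDK,BDS} for its use in this area), but we give a short direct argument. Section 3 contains the limit theorem and the counterexamples. Section 4 presents applications to Cram\'er's condition with an infinite tilted mean and to self-similar Markov processes.

\section{Duality and time-reversal under a sigma-finite measure}

\subsection{Notation and background}

Let $\xi$ be the coordinate process on the Skorohod space $\Omega=\mathbb{D}([0,\infty),\R)$. Under $P_x$ it is a L\'evy process started from $x$, with L\'evy measure $\Pi$ and tail $\overline\Pi(x)=\Pi((x,\infty))$. We set $P=P_0$. {\bf We assume throughout that $\xi$ is not a compound Poisson process and does not drift to $-\infty$.} The passage times and overshoots
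$$\tau(z)=\inf\{t:\xi_t>z\}\,,\qquad O_z=\xi_{\tau(z)}-z$$
are then finite. The potential measures of $\xi$ have no atoms (Proposition I.15 in \cite{Be}). By the compensation formula, a.s. no jump starts from or lands at a given point.

The ascending ladder height subordinator $H_+$ has drift $a_+$, L\'evy measure $\mu_+$ with tail $\overline\mu_+$, and Laplace exponent $\Phi$. Its truncated mean is
$$m(K)=a_++\int_0^K\overline\mu_+(y)\,\d y\,.$$
Thus $m(\infty)=E(H_+(1))$, and $m(K)=o(K)$ in all cases. The ascending and descending renewal measures $U_+$ and $U_-$ are normalized so that Silverstein's identity (Theorem VI.20 in \cite{Be}) reads
\begin{equation}\label{sil}
E\Big(\int_0^{\tau(z)}h(\xi_t)\,\d t\Big)=\int_{[0,z]}U_+(\d v)\int_{[0,\infty)}U_-(\d u)\,h(v-u)\,.
\end{equation}
We write $U_-(x)=U_-([0,x])$. The law $P\up_x$ of $\xi$ conditioned to stay positive is the $h$-transform by $U_-$ of $\xi$ killed on leaving $(0,\infty)$. We recall from \cite{CD} that $P\up_0$ is well defined when $a_+>0$, that $\xi$ tends to $\infty$ under $P\up_x$, and that
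\begin{equation}\label{inf}
P\up_x(\inf\xi\geq M)=U_-(x-M)/U_-(x)\,,\qquad 0<M<x\,.
\end{equation}

Consider the measure on $[0,\infty)^2$
$$\rho(\d x,\d y)={\bf 1}_{\{y>0\}}U_-(x)\Pi(x+\d y)\,\d x+a_+\delta_0(\d x)\delta_0(\d y)\,,$$
with marginals $\rho_1$ and $\rho_2$. Vigon's identity \cite{Vi} gives $\rho_2(\d y)=a_+\delta_0(\d y)+\overline\mu_+(y)\d y$. Hence $\rho_2$ has Laplace transform $\Phi(\lambda)/\lambda$, and $\rho$ has mass $m(\infty)$. Theorem 1(ii) of \cite{BS}, whose proof uses no moment assumption, states that
\begin{equation}\label{pot}
\int\rho_1(\d x)\int_0^{\infty}\d t\,P\up_x(\xi_t\in\d y)=U_-(y)\,\d y\,.
\end{equation}

We identify a two-sided c\`adl\`ag path $(\xi_t)_{t\in\R}$ with the pair formed by $Y=(-\xi_{(-t)-})_{t\geq0}$ and $(\xi_t)_{t\geq 0}$. The space $\overline\Omega=\Omega\times\Omega$ of such paths carries the product topology. We define
$$\cQ=\int\rho(\d x,\d y)\,P\up_x\otimes P_y\,,$$
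which is the law of \cite{BS} without its normalization. Under $\cQ$ we have $\xi_t\to-\infty$ as $t\to-\infty$. We also have $\tau(0)=0$, because $0$ is regular upwards when $a_+>0$. Finally,
$$\Theta_z\xi=(\xi_{\tau(z)+t}-z)_{t\in\R}$$
is the path seen from its first passage above $z$.

\subsection{A duality identity for paths}

We first describe the path under $\cQ$ as seen from a typical negative time.

\begin{lemma}\label{L1}
For every measurable $\Psi:\overline\Omega\to[0,\infty)$,
$$\cQ\Big(\int_{-\infty}^0\Psi(\xi_{t+\cdot})\,\d t\Big)=\int_0^{\infty}\d x\,U_-(x)\,(P\up_x\otimes P_{-x})(\Psi)\,.$$
\end{lemma}

\proof Let $\Lambda$ and $\Lambda'$ be the measures defined by the two sides. Under $\Lambda'$, the conditional law of $Y$ given $(\xi_t)_{t\geq0}$ is $P\up_{-\xi_0}$. The same is true under $\Lambda$, by the Markov property of $Y$ under $\cQ$. So it suffices to compare the distributions of $(\xi_t)_{t\geq0}$.

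Let $G\geq0$ be a functional of $(\xi_r)_{0\leq r\leq s}$, and put $\check\xi=(-\xi_{(s-r)-})_{0\leq r\leq s}$. The Markov property of $Y$ and \eqref{pot} give
\begin{align*}
\Lambda(G,\,s<\tau(0))&=\int_0^{\infty}\d x\,U_-(x)E\up_x\big(G(\check\xi)\big)\\
&=\int_{\R}\d x\,E_x\big(G(\check\xi)\,U_-(\xi_s),\ \textstyle\inf_{r\leq s}\xi_r>0\big)\,.
\end{align*}
Under $\int_{\R}\d x\,P_x$, the running extrema at time $s$ are a.e. non-zero, and $\check\xi$ is distributed as $(\xi_r)_{0\leq r\leq s}$ (Lemma II.2 in \cite{Be}). The last integral is therefore $\Lambda'(G,\,s<\tau(0))$. Thus $(\xi_t)_{0\leq t<\tau(0)}$ has the same distribution under $\Lambda$ and $\Lambda'$.

Given this killed path, with terminal value $-x$, the variable $\xi_{\tau(0)}$ has the law $\Pi(x+\d y)/\overline\Pi(x)$ on $(0,\infty)$ if $x>0$, and equals $0$ if $x=0$. Under $\Lambda$ this is the definition of $\rho$. Under $\Lambda'$ it follows from the compensation formula, since no jump starts from or lands at $0$. After $\tau(0)$, the path evolves as the L\'evy process under both measures. \QED

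\subsection{Stationarity and time-reversal}

The next statement extends Theorem 2 and Corollary 3 of \cite{BS}.

\begin{theorem}\label{T1}
{\rm (i)} For every $z\in\R$, the measure $\cQ$ is invariant under $\Theta_z$.

\noindent{\rm (ii)} Let $z>0$ and $\ell(z)=\sup\{t\geq0:\xi_t<z\}$, with $\sup\emptyset=0$. Under $\cQ$, the pair $(z-\xi_{\tau(z)-},O_z)$ has distribution $\rho$. Given that it equals $(x,y)$, the process $(z-\xi_{(\tau(z)-t)-})_{0\leq t<\tau(z)}$ has the law of $(\xi_t)_{0\leq t<\ell(z)}$ under $P\up_x$.
\end{theorem}

\proof (i) Fix $M>0$. By \eqref{inf} and the Markov property, for a.e. $x>M$,
$$U_-(x)\,P\up_x(\xi-M\in\cdot\,,\ \inf\xi\geq M)=U_-(x-M)\,P\up_{x-M}\,.$$
Let $\cQ'$ be the image of $\cQ$ by $\Theta_{-M}$. Since $t\leq\tau(-M)$ if and only if $\sup_{s<t}\xi_s\leq-M$, Lemma \ref{L1} yields
\begin{align*}
\cQ'\Big(\int_{-\infty}^0\Psi(\xi_{t+\cdot})\,\d t\Big)
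&=\int_M^{\infty}\d x\,U_-(x)\,(P\up_x\otimes P_{-x})\big(\Psi(M+\xi),\ \inf Y\geq M\big)\\
&=\int_0^{\infty}\d x\,U_-(x)\,(P\up_x\otimes P_{-x})(\Psi)\,.
\end{align*}
So $\cQ'$ also fulfills the identity of Lemma \ref{L1}. Under both $\cQ$ and $\cQ'$ we have $\tau(0)=0$. The choice $\Psi={\bf 1}_{\{0<\tau(0)<1\}}\,G\circ\Theta_0$ then gives $\cQ'(G)=\cQ(G)$. For positive levels, use $\Theta_M\circ\Theta_{-M}=\Theta_0$.

(ii) By (i), $\Theta_z\xi$ has distribution $\cQ$. Its reversed past is $(z-\xi_{(\tau(z)-t)-})_{t\geq0}$, and $\tau(z)$ is the last time at which the latter is below $z$. \QED

\section{Weak limit theorems}

\subsection{Starting from $-\infty$ in the general case}

Fix $\theta>0$, and set $\kappa=\theta/\Phi(\theta)$ and
$$f(z)=E(\e^{-\theta O_z})\,,\qquad z\in\R\,,$$
so that $f(z)=\e^{\theta z}$ for $z<0$. To define $\Theta_z\xi$ under $P$, we agree that $\xi_t=0$ for $t<0$. We introduce the probability measures on $\overline\Omega$
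$$\cP^z(\Psi)=\frac{E\big(\e^{-\theta O_z}\Psi(\Theta_z\xi)\big)}{f(z)}\quad(z\geq0)\,,\qquad \cP^{\infty}(\Psi)=\kappa\,\cQ\big(\e^{-\theta\xi_0}\Psi\big)\,.$$
Let $d(z)$ be the Prokhorov distance between $\cP^z$ and $\cP^{\infty}$. For $b<0$, let $d_b(z)$ be the supremum of $|\cP^z(A)-\cP^{\infty}(A)|$ over the events $A$ that depend on $(\xi_t)_{t\geq b}$. We call $\xi$ {\it singular} if its resolvent $\int_0^{\infty}\e^{-t}P(\xi_t\in\cdot)\d t$ is singular with respect to Lebesgue measure. Finally, put
$$N_{\varepsilon}(Z)={\rm Leb}\{z\in[0,Z]:d(z)>\varepsilon\}\,.$$

\begin{theorem}\label{T2}
{\rm (i)} For every $\varepsilon>0$ there is $C<\infty$ such that
$$N_{\varepsilon}(Z)\leq C\Big(m(K)^2+Z\,\frac{m(K)}{K}\Big)\qquad\hbox{for all }K\geq1,\ Z\geq0\,.$$
In particular, $\cP^z$ converges weakly to $\cP^{\infty}$ as $z\to\infty$ along a set of density one.

\noindent{\rm (ii)} The convergence holds as $z\to\infty$ without restriction if and only if
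\begin{equation}\label{bla}
\lim_{z\to\infty}\frac{U_+((z,z+h])}{U_+((z,z+1])}=h\qquad\hbox{for every }h>0\,.
\end{equation}
This is the case when $\xi$ is recurrent, and when $m(K)=O(\log K)$.

\noindent{\rm (iii)} Let $b<0$. If $\xi$ is not singular, then {\rm (i)} and {\rm (ii)} hold with $d_b$ in place of $d$. If $\xi$ is singular, then $d_b(z)=1$ for all $z>0$.
\end{theorem}

\noindent{\bf Remarks.} 1. The bias can be replaced by a conditioning. For $K>0$, the functional $\e^{\theta\xi_0}{\bf 1}_{\{\xi_0\leq K\}}$ is bounded and $\cP^{\infty}$-a.s. continuous. So the law of $\Theta_z\xi$ given $O_z\leq K$ converges to $\cQ(\cdot\mid\xi_0\leq K)$ along the same levels. When $m(\infty)<\infty$, the overshoots are tight and the conditioning can be dropped. This gives back Theorem 3 of \cite{BS}, together with a criterion for convergence in total variation.

2. No level is exceptional when $\xi_1$ is integrable. Indeed, $\xi$ is recurrent if $E(\xi_1)=0$, and $m$ is bounded if $E(\xi_1)>0$.

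3. If $m(K)=O(K^{\beta})$ with $0<\beta<1$, the choice $K=Z^{1/(1+\beta)}$ gives
\begin{equation}\label{beta}
N_{\varepsilon}(Z)=O\big(Z^{2\beta/(1+\beta)}\big)\,.
\end{equation}

The proof has two parts. We first show that the paths converge wherever $f$ is locally almost constant, and then we estimate how often this fails.

\subsection{From ratios to paths}

Because $\xi_{\tau(z)}$ is non-decreasing in $z$, the function $\e^{-\theta z}f(z)$ is non-increasing. We say that a sequence of levels $z\to\infty$ is {\it good} if, along this sequence,
\begin{equation}\label{good}
f(z+x)/f(z)\longrightarrow1\qquad\hbox{for every }x\in\R\,.
\end{equation}
By monotonicity the convergence is then locally uniform. Translates of a good sequence are good. We write $\nu_z$ for the law of $O_z$ under $P$.

\begin{lemma}\label{L2}
Along a good sequence, $\e^{-\theta y}\nu_z(\d y)/f(z)$ converges weakly to $\kappa\,\e^{-\theta y}\rho_2(\d y)$. The convergence is in total variation if $\xi$ is not singular, and in particular if $a_+>0$.
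\end{lemma}

\proof The strong Markov property of $H_+$ at its first passage above $z$ gives
\begin{equation}\label{lap}
E(\e^{-\lambda O_z})=\Phi(\lambda)\int_{(0,\infty)}\e^{-\lambda u}\,U_+(z+\d u)\,,\qquad\lambda>0,\ z\in\R\,.
\end{equation}
In particular,
\begin{equation}\label{tail}
\e^{-\theta x}f(z+x)=\Phi(\theta)\int_{(x,\infty)}\e^{-\theta u}\,U_+(z+\d u)\,.
\end{equation}
By Fubini's theorem, for $\lambda>\theta$,
\begin{equation}\label{lap2}
\frac{E(\e^{-\lambda O_z})}{f(z)}=\frac{\Phi(\lambda)}{\Phi(\theta)}\Big(1-(\lambda-\theta)\int_0^{\infty}\e^{-\lambda x}\,\frac{f(z+x)}{f(z)}\,\d x\Big)\,.
\end{equation}
As $f(z+x)/f(z)\leq\e^{\theta x}$ for $x\geq0$, the right side tends to $\kappa\Phi(\lambda)/\lambda$ along a good sequence. This proves the weak convergence.

If $a_+>0$, then $U_+$ is absolutely continuous (Theorem III.5 in \cite{Be}). So is the occupation measure in \eqref{sil}, and hence $\xi$ is not singular.

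Suppose now that $\xi$ is not singular, and fix $\varepsilon>0$. Let $\Gamma$ be a sum of $k$ standard exponential variables, independent of each other and of $\xi$. The singular part of the law of $\xi_{\Gamma}$ has a mass which tends to $0$ as $k\to\infty$. We can thus choose $k$, a number $L$, and a continuous probability density $\chi$ supported by $[-L,L]$, such that
$$\pi=P\big(\xi_{\Gamma}\in\cdot\,,\ \textstyle\sup_{t\leq\Gamma}|\xi_t|\leq L\big)$$
is within $\varepsilon$ of $\chi(x)\d x$ in total variation norm.

For measurable $h$ with $|h|\leq1$, put $f_h(z)=E(\e^{-\theta O_z}h(O_z))$, so that $|f_h|\leq f$. For $z>L$, the Markov property at $\Gamma$ gives
$$\Big|f_h(z)-\int\pi(\d x)f_h(z-x)\Big|\leq f(z)-\int\pi(\d x)f(z-x)\,.$$
By \eqref{good}, it follows that uniformly in $h$,
\begin{equation}\label{smooth}
\Big|f_h(z)-\int\chi(x)f_h(z-x)\,\d x\Big|\leq(2\varepsilon+o(1))f(z)\,.
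\end{equation}
By the strong Markov property at $\tau(z-L)$, the last integral equals $\int k_h\,\d\nu_{z-L}$, where
$$k_h(y)=\int\chi(L-y-u)f_h(u)\,\d u\,.$$
Since $|f_h(u)|\leq\e^{\theta u}$, the functions $\e^{\theta y}k_h(y)$ are uniformly bounded and equicontinuous. The weak convergence therefore shows that $\int k_h\,\d\nu_{z-L}/f(z)$ tends to $\kappa\int k_h\,\d\rho_2$, uniformly in $h$. By Theorem \ref{T1}, for every $u\geq0$,
$$\int\rho_2(\d y)f_h(u-y)=\int\rho_2(\d y)\,\e^{-\theta y}h(y)\,,$$
so this is also the value of $\int k_h\,\d\rho_2$. We conclude by letting $\varepsilon\to0$ in \eqref{smooth}. \QED

\begin{lemma}\label{L3}
Along a good sequence, $d(z)\to0$. If $\xi$ is not singular, then also $d_b(z)\to0$ for every $b<0$.
\end{lemma}

\proof Let $\Psi$ be a functional of $(\xi_t)_{t\geq b}$ with $|\Psi|\leq1$. Fix $M>0$ and set
$$G(y)=E\big(\e^{-\theta O_{M-y}}\Psi(\Theta_{M-y}\xi),\ \tau(M-y)>-b\big)\,,\qquad y\geq0\,,$$
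which vanishes for $y>M$. The strong Markov property at $\tau(z-M)$, and Theorem \ref{T1}(i), give respectively
$$\cP^z(\Psi,\,\tau(-M)<b)=\frac1{f(z)}\int G\,\d\nu_{z-M}\,,\qquad
\cP^{\infty}(\Psi,\,\tau(-M)<b)=\kappa\int G\,\d\rho_2\,.$$
If $\xi$ is not singular, Lemma \ref{L2} shows that the first quantity tends to the second, uniformly in $\Psi$.

If $\xi$ is singular, then $a_+=0$. Hence $\rho_2$ is absolutely continuous and the closed range of $H_+$ has zero Lebesgue measure. For a.e. $x>0$ we thus have $\sup_{t<\tau(x)}\xi_t<x<\xi_{\tau(x)}$ a.s., so that $\tau$ is constant near $x$. Assume that $x\mapsto\Psi(x+\omega)$ is continuous for each path $\omega$. Then $G$ is continuous a.e., and the convergence again follows from Lemma \ref{L2}.

In both cases we may take $\Psi=1$. As $\cP^{\infty}(\tau(-M)<b)\to1$ when $M\to\infty$, the restriction to $\{\tau(-M)<b\}$ can be removed. It remains to note that the bounded continuous functionals which depend on $(\xi_t)_{t\geq b}$ for some $b$ determine weak convergence on $\overline\Omega$. \QED

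\subsection{The size of the exceptional set}

Let $F$ be the law of $J=\xi_{\tau(S)}$, where $S$ is uniform on $[1,2]$ and independent of $\xi$. This law is carried by $[1,\infty)$. It has no atoms, since either $J=S$ or $J$ is reached by a jump. By the strong Markov property,
\begin{equation}\label{harm}
f(z)=\int F(\d y)f(z-y)\,,\qquad z\geq2\,.
\end{equation}
Put $\overline F(x)=F((x,\infty))$ and $m_F(K)=\int_0^K\overline F(x)\d x$. For $x>2$ we have $\overline F(x)\leq U_+([0,2])\,\overline\mu_+(x-2)$, by Proposition III.2 in \cite{Be}. Hence
\begin{equation}\label{mF}
K\overline F(K)\leq m_F(K)\leq Cm(K)\,,\qquad K\geq1\,.
\end{equation}
Here and below, $c$ and $C$ denote positive constants whose values may change.

We start with a Harnack inequality. Its second part is akin to a classical lower bound for $p$-functions; see \cite{Ki}.

\begin{lemma}\label{L4}
{\rm (i)} For $z\in\R$ and $v\geq0$, we have $f(v)f(z)\leq f(z+v)\leq\e^{\theta v}f(z)$.

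\noindent{\rm (ii)} For every $\delta>1/E(J)$ there is $c>0$ such that $f(v)\geq c\,\e^{-\delta m_F(v)}$ for all $v\geq0$. In particular, $|\log f|\leq Cm(K)$ on $[0,K]$ for all $K\geq1$.
\end{lemma}

\proof (i) The upper bound is the monotonicity already noted, and it implies the lower bound when $z<0$. For $z\geq0$, we have $f(z+v)=E(f(z-O_v))\geq f(z)E(\e^{-\theta O_v})$.

(ii) Pick $v_0\geq2$ with $\delta E(J,\,J\leq v_0)\geq1$. The bound holds on $[0,v_0]$ with $c=\e^{-\theta v_0}f(v_0)$. Let $v>v_0$, and suppose that it holds on $[0,v-1]$. Since $m_F(v)-m_F(v-y)\geq y\overline F(v)$ for $0\leq y\leq v$, \eqref{harm} gives
$$f(v)\geq c\,\e^{-\delta m_F(v)}\int_{[1,v]}F(\d y)\big(1+\delta y\overline F(v)\big)\geq c\,\e^{-\delta m_F(v)}\,.$$
The claim follows by induction. \QED

We now come to the key estimate. Write $g=\log f\leq0$, and let $\varphi(u)=\e^u-1-u$, which is positive except at $u=0$. For $z,K\geq2$, define
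$$D_K(z)=\int_{[1,\,z\wedge K]}F(\d y)\,\varphi\big(g(z-y)-g(z)\big)\,.$$

\begin{lemma}\label{L5}
For all $K,Z\geq2$,
$$\int_2^ZD_K(z)\,\d z\leq C\Big(m(K)^2+Z\,\frac{m(K)}K\Big)\,.$$
\end{lemma}

\proof By \eqref{harm}, $\int F(\d y)\e^{g(z-y)-g(z)}=1$. Therefore
$$D_K(z)\leq\overline F(z\wedge K)+\int_{[1,\,z\wedge K]}F(\d y)\big(g(z)-g(z-y)\big)\,.$$
The integral of the first term over $[2,Z]$ is at most $m_F(K)+Z\overline F(K)$. The second term telescopes. Indeed, for $1\leq y\leq K\wedge Z$ and $y'=y\vee2$,
$$\int_{y'}^Z\big(g(z)-g(z-y)\big)\d z=\int_{Z-y}^Zg(z)\,\d z-\int_{y'-y}^{y'}g(z)\,\d z\leq Cy\,m(K)\,,$$
by $g\leq0$ and Lemma \ref{L4}(ii). Since $\int_{[1,K]}yF(\d y)\leq m_F(K)$, we conclude with \eqref{mF} and $m(K)\geq m(1)>0$. \QED

\noindent{\bf Proof of Theorem \ref{T2}:}\hskip10pt
We begin with a compactness remark. Let $z_n\to\infty$ and $h_n(x)=f(z_n+x)/f(z_n)$. By Lemma \ref{L4}, the functions $h_n$ are locally bounded away from $0$ and $\infty$, uniformly in $n$, and $\e^{-\theta x}h_n(x)$ is non-increasing. By Helly's theorem, a subsequence converges pointwise to a positive function $h$ with $h(0)=1$. If $h$ is a.e. constant, then $h\equiv1$ by monotonicity, and the subsequence is good.

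(i) We claim that there is an integer $R\geq2$ such that
\begin{equation}\label{claim}
z\geq2R\ \hbox{ and }\ d(z)>\varepsilon\quad\Longrightarrow\quad\int_{z-R}^{z+R}D_R(x)\,\d x\geq\frac1R\,.
\end{equation}
Otherwise there are $z_n\geq2n$ with $d(z_n)>\varepsilon$ and $\int_{z_n-n}^{z_n+n}D_n(x)\d x<1/n$. Take a subsequential limit $h$ as above. By Fatou's lemma, $h(x-y)=h(x)$ for $\d x\otimes F(\d y)$-a.e. $(x,y)$. The numbers $y$ such that $h(\cdot-y)=h$ a.e. form a closed subgroup of $\R$. This subgroup carries the atomless law $F$, so it is $\R$. Thus $h$ is a.e. constant and the subsequence is good, which contradicts Lemma \ref{L3}.

For $K\geq R$ we have $D_R\leq D_K$. Integrating \eqref{claim} in $z$ gives
$$N_{\varepsilon}(Z)\leq2R+2R^2\int_2^{Z+R}D_K(x)\,\d x\,,$$
and Lemma \ref{L5} yields the stated bound. For $1\leq K<R$ the bound is trivial. Since $m(K)=o(K)$, we get $N_{\varepsilon}(Z)=o(Z)$ for each $\varepsilon$. A diagonal argument then provides the set of density one.

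(ii) If \eqref{good} holds as $z\to\infty$, then $d(z)\to0$ by Lemma \ref{L3}. Conversely, suppose that the law of $\xi_0$ under $\cP^z$ converges to its law under $\cP^{\infty}$. By \eqref{lap2}, the Laplace transform of $f(z+\cdot)/f(z)$ tends to $1/\lambda$ for all $\lambda>\theta$. By monotonicity, \eqref{good} follows for $x>0$, and then for all $x$.

Next, \eqref{good} and \eqref{tail} give $U_+((z,z+h])\sim\kappa hf(z)$, hence \eqref{bla}. Conversely, assume \eqref{bla} and put $u(z)=U_+((z,z+1])$. Then $u(z+x)\sim u(z)$ for each $x$. In particular $u(z+k)\leq\e^{\theta k/2}u(z)$ for all integers $k\geq0$ when $z$ is large. Dominated convergence in \eqref{lap} gives $u(z)\sim\kappa f(z)$, hence \eqref{good}.

Suppose that $\xi$ is recurrent. As it is not carried by a lattice, it visits every interval a.s. (see Section 35 of \cite{Sa}). Let $\sigma$ be the entrance time in $[x,x+\eta]$. The strong Markov property and Lemma \ref{L4}(i) give
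$$f(z)\geq E\big(f(z-\xi_{\sigma}),\ \sigma<\tau(z)\big)\geq\e^{-\theta\eta}f(z-x)\,P(\sigma<\tau(z))\,.$$
Hence $\liminf_{z\to\infty}f(z)/f(z-x)\geq1$. As $x$ may have either sign, \eqref{good} follows.

Suppose that $m(K)=O(\log K)$. Then $f(v)\geq c(1+v)^{-1/2}$ by Lemma \ref{L4}(ii): if $E(J)<\infty$ then $m_F$ is bounded, and otherwise $\delta$ may be taken arbitrarily small. By \eqref{mF}, $\overline F(y)=O(y^{-1}\log y)$, so $1/f$ is $F$-integrable. For any sequence $z_n\to\infty$, we have $h_n(x-y)\leq h_n(x)/f(y)$. We may thus pass to the limit in \eqref{harm}, and every subsequential limit solves $h=h*F$. Deny's theorem \cite{De} states that, for a law $F$ not carried by a lattice, a non-negative locally integrable solution is a.e. a mixture of the functions $\e^{\lambda x}$ with $\int\e^{-\lambda y}F(\d y)=1$. Here this forces $\lambda=0$. So every sequence has a good subsequence, which is \eqref{good}.

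(iii) If $\xi$ is not singular, the arguments above apply to $d_b$, thanks to Lemma \ref{L3}. If $\xi$ is singular, pick a Borel set $A$ of full Lebesgue measure such that $P(\xi_t\in A)=0$ for a.e. $t$. Let $n_t$ be the number of jumps larger than $\eta>0$ before time $t$. By Mecke's formula for Poisson measures,
$$t\int_{(\eta,\infty)}\Pi(\d u)P(\xi_t+u\in A)=E(n_t,\ \xi_t\in A)=0\qquad\hbox{for a.e. }t\,.$$
By the compensation formula, no positive jump lands in $A$. Since $a_+=0$, each level $z>0$ is a.s. crossed by a jump, so $\cP^z(z+\xi_0\in A)=0$. On the other hand, $\rho_2$ is absolutely continuous, so $\cP^{\infty}(z+\xi_0\in A)=1$. \QED

\subsection{Sharpness}

We now show that exceptional levels do occur, and that they can be about as numerous as Theorem \ref{T2} allows.

\begin{theorem}\label{T3}
{\rm (i)} Let $m_0:[0,\infty)\to[0,\infty)$ be a concave function with $\limsup_{K\to\infty}m_0(K)/\log K=\infty$. There is a subordinator with $m\leq1+m_0$ for which $d(z)$ does not tend to $0$.

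\noindent{\rm (ii)} Let $\psi(Z)=o(Z)$. There are a subordinator and $\varepsilon>0$ such that $N_{\varepsilon}(Z)\geq\psi(Z)$ for arbitrarily large values of $Z$.

\noindent{\rm (iii)} Let $0<\beta<1$. There are a subordinator with $m(K)=O(K^{\beta})$ and $\varepsilon>0$ such that $N_{\varepsilon}(Z)\geq cZ^{2\beta/(1+\beta)}(\log Z)^{-3}$ for arbitrarily large values of $Z$. So the exponent in \eqref{beta} is optimal.

\noindent{\rm (iv)} There is a symmetric, hence oscillating, L\'evy process for which $d(z)$ does not tend to $0$.
\end{theorem}

\proof The first three examples share one construction. Let $\xi=H_+$ have unit drift and L\'evy measure $\sum_{n\geq1}p_n\delta_{a_n}$, where $a_0=2$, $a_n\geq a_{n-1}^2$ and $p_n\leq1/a_{n-1}$. Then $\sum p_n\leq1$ and $m(K)=1+\sum p_n(a_n\wedge K)$. Put
$$M_n=1+\sum_{j<n}p_ja_j\,,\qquad\Lambda_n=\frac{p_na_n}{8M_n}\,,\qquad k_n=\Big\lfloor\frac{\eta\Lambda_n}{1+\log(1/p_n)}\Big\rfloor\,,$$
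with $\eta=1/(32(1+\theta))$. Assume that $k_n\to\infty$, and consider the levels
\begin{equation}\label{levels}
z=ka_n-s\,,\qquad k\in\{1,\dots,k_n\},\quad2\leq s\leq\eta\Lambda_n\,.
\end{equation}

With probability at least $(p_n/\e)^k$, there are exactly $k$ jumps before time $k$ and they all have size $a_n$. In that case $O_z\leq s+k$. Hence
$$f(z)\geq(p_n/\e)^k\,\e^{-\theta(s+k)}\geq\e^{-\Lambda_n/16}\,.$$

Suppose on the other hand that $O_z\leq1$. Then $\xi_{\tau(z)}<ka_n\leq a_{n+1}$. So up to time $\tau(z)$ there are at most $k-1$ jumps of size $a_n$, and no larger one. The subordinator $\xi'$ made of the drift and the smaller jumps thus satisfies $\xi'_{\tau(z)}\geq a_n-s\geq a_n/2$. With $t_n=a_n/(8M_n)$, one of two events must occur.

The first is that $\xi'_{t_n}\geq a_n/2$. Since $E(\exp(\xi'_t/a_{n-1}))\leq\exp(2tM_n/a_{n-1})$, its probability is at most $\exp(-a_n/(4a_{n-1}))\leq\e^{-\Lambda_n}$. The second is that there are fewer than $k\leq\Lambda_n/2$ jumps of size $a_n$ before $t_n$. Their number is Poisson with mean $\Lambda_n$, so this has probability at most $\e^{-\Lambda_n/8}$.

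It follows that $\cP^z(\xi_0\leq1)\leq2\e^{-\Lambda_n/16}$, whereas $\cP^{\infty}(\xi_0<1)>0$. Hence there is $\varepsilon>0$ such that $d(z)>\varepsilon$ at all the levels \eqref{levels} when $n$ is large. With $Z_n=k_na_n$, we obtain
\begin{equation}\label{lower}
N_{\varepsilon}(Z_n)\geq k_n(\eta\Lambda_n-2)\,.
\end{equation}
It remains to choose the parameters. This is done inductively, with $a_n$ so large at each step that the standing conditions hold.

(i) Replacing $m_0(K)$ by $m_0(K)\wedge\sqrt K$, we may assume that $m_0(K)=o(K)$. Take $p_n=2^{-n}m_0(a_n)/a_n$, with $a_n$ such that $m_0(a_n)\geq n2^nM_n\log a_n$. Then $\Lambda_n\geq(n/8)\log(1/p_n)$, so $k_n\to\infty$. By concavity, $m_0(a_n)(1\wedge K/a_n)\leq m_0(K)$, so $m\leq1+m_0$.

(ii) Take $p_n=1/a_{n-1}$. When $a_n\to\infty$ with the earlier parameters fixed, we have $k_n\to\infty$, and the right side of \eqref{lower} divided by $Z_n$ tends to $\eta p_n/(8M_n)>0$. So we can arrange that $k_n\geq n$ and that the right side of \eqref{lower} exceeds $\psi(Z_n)$.

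(iii) Take $p_n=a_n^{\beta-1}$, with $\log a_n\geq M_n$. Then $m(K)=O(K^{\beta})$ and $a_n\leq Z_n\leq a_n^{1+\beta}$ for large $n$. The right side of \eqref{lower} is at least $c\,a_n^{2\beta}(\log a_n)^{-3}$.

(iv) Let $\xi$ be the sum of a symmetric stable process of index $1/3$ and of an independent compound Poisson process with L\'evy measure $\sum p_n(\delta_{a_n}+\delta_{-a_n})$, where $p_n=2^{-4^n}$. Let $\xi^{(n)}$ be obtained by keeping only the terms of index less than $n$ in this sum. Choose an increasing sequence $a_n>3$ inductively so that
\begin{equation}\label{an}
\int_0^{1/p_n}\big(P(\xi^{(n)}_t>a_n/2)+\e^{-\theta a_n/2}\big)\,\d t\leq p_n^2\,.
\end{equation}
With probability at least $cp_n$, during $[0,1]$ the stable part stays in $[-1,1]$ and the other part makes a single jump, of size $a_n$. Hence $f(a_n-2)\geq cp_n$.

For an upper bound, set $q_t(z)=E(\e^{-\theta|\xi_t-z|})$ and $\gamma(z)=\int_0^{\infty}q_t(z)\d t$. The stable part ensures that $q_t(z)\leq C(1\wedge t^{-3})$. The strong Markov property at $\tau(z)$ gives $\gamma(z)\geq\gamma(0)f(z)$. We estimate $\gamma(a_n+x)$ for $x>0$ by splitting it into four parts.

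The times $t>1/p_n$ contribute $O(p_n^2)$. For $t\leq1/p_n$, the paths with a compound Poisson jump of index greater than $n$ before $t$ contribute $O(p_{n+1}p_n^{-2})=O(p_n^2)$. By Mecke's formula, the paths with a jump equal to $a_n$ before $t$ contribute at most $p_n\int_0^{\infty}tq_t(x)\d t$. On the remaining paths $\xi_t\leq\xi^{(n)}_t$, so they contribute at most $p_n^2$ by \eqref{an}. Altogether,
$$\limsup_{n\to\infty}\frac{f(a_n+x)}{f(a_n-2)}\leq C\int_0^{\infty}t\,q_t(x)\,\d t\,.$$
The right side tends to $0$ as $x\to\infty$, by dominated convergence. So \eqref{good} fails along $a_n-2$, and $d(z)$ does not tend to $0$ by the proof of Theorem \ref{T2}(ii). \QED

\section{Two applications}

\subsection{Cram\'er's condition with an infinite tilted mean}

The exponential bias arises by itself when a process with negative drift is conditioned to reach a high level. Let $P'$ be the law of a L\'evy process, not compound Poisson, with L\'evy measure $\Pi'$ and such that $E'(\e^{\theta\xi_1})=1$. Take for $P$ its Esscher transform, which has density $\e^{\theta\xi_t}$ up to time $t$. Under $P$, the process drifts to $+\infty$.

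The next result extends Theorem 1 of Barczy and Bertoin \cite{BB}, who assume that $E'(|\xi_1|\e^{\theta\xi_1})<\infty$. For random walks with an infinite tilted mean and regularly varying tails, see \cite{FP}.

\begin{corollary}\label{C1}
As $z\to\infty$ along a set of density one, the law of $\Theta_z\xi$ under $P'(\cdot\mid\sup\xi>z)$ converges weakly to
$$\kappa\int\rho(\d x,\d y)\,\e^{-\theta y}\,P\up_x\otimes P'_y\,.$$
No level has to be excluded if $\int_{(x,\infty)}\e^{\theta u}\,\Pi'(\d u)=O(1/x)$ as $x\to\infty$.
\end{corollary}

\proof For an event $A$ determined at time $\tau(z)$, we have $P'(A,\,\tau(z)<\infty)=\e^{-\theta z}E(\e^{-\theta O_z},\,A)$. So the conditional law is obtained from $\cP^z$ by keeping $(Y,\xi_0)$ and resampling the later increments under $P'$. This operation is weakly continuous, and Theorem \ref{T2} applies. The last hypothesis means that $\overline\Pi(x)=O(1/x)$. As $U_-$ is finite, Vigon's identity gives $\overline\mu_+\leq U_-(\infty)\overline\Pi$, whence $m(K)=O(\log K)$. \QED

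\subsection{Self-similar Markov processes near $0+$}

Lamperti's transformation \cite{La} time-changes $\e^{\xi}$ by the inverse of $\int_0^t\e^{\xi_s}\d s$. It turns $P_{\log x}$ into the law $\mathbb{P}_x$ of a positive self-similar Markov process $X$ started from $x$. When $m(\infty)=\infty$, there is no non-degenerate weak limit as $x\to0+$ \cite{CKPR}. Nevertheless, the construction of \cite{BS} still makes sense and describes a limit.

By Lemma \ref{L1},
$$\cQ\Big(\int_{-\infty}^0\e^{\xi_s}\,\d s\Big)=\int_0^{\infty}\e^{-x}U_-(x)\,\d x<\infty\,.$$
Under $\cQ$, we may thus time-change $\e^{\xi}$ by the inverse of $\int_{-\infty}^t\e^{\xi_s}\d s$. This gives a process $X$ started from $0$, whose distribution we denote by $\mathbb{N}$. By Theorem \ref{T1}, $\mathbb{N}$ is invariant under the scalings $X\mapsto(cX_{t/c})_{t\geq0}$. Let $T=\inf\{t:X_t>1\}$.

\begin{corollary}\label{C2}
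Let $x=\e^{-z}$. For every bounded continuous $\Psi:\Omega\to\R$,
$$\frac{\mathbb{E}_x\big(X_T^{-\theta}\,\Psi(X)\big)}{\mathbb{E}_x\big(X_T^{-\theta}\big)}\longrightarrow\kappa\,\mathbb{N}\big(X_T^{-\theta}\,\Psi(X)\big)$$
as $z\to\infty$ along a set of density one. No restriction on $z$ is needed under \eqref{bla}.
\end{corollary}

\proof By the proof of Theorem \ref{T2}(ii), a sequence along which $d(z)\to0$ satisfies \eqref{good} for $x>0$. The same holds for its translates if $d\to0$ uniformly on bounded neighborhoods of the sequence. As $N_{\varepsilon}(Z)=o(Z)$, a more direct route is to apply \eqref{claim} with $\sup_{|x|\leq1/\varepsilon}|g(z+x)-g(z)|$ in place of $d(z)$: the proof is unchanged, and it yields a set of density one along which \eqref{good} holds. So it suffices to work along a good sequence.

The denominator is $f(z)$. For an integer $M\geq1$, let $T_M$ be the passage time of $X$ above $\e^{-M}$, and put $X^M=X_{T_M+\cdot}$. Then
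$$\mathbb{E}_x\big(X_T^{-\theta}\Psi(X^M)\big)=\int G\,\d\nu_{z-M}\,,\qquad G(y)=\mathbb{E}_{\e^{y-M}}\big(X_T^{-\theta}\Psi(X)\big)\,.$$
The function $\e^{\theta y}G(y)$ is bounded. When $a_+=0$ it is a.e. continuous, by scaling and the argument of Lemma \ref{L3}. So Lemma \ref{L2} and Theorem \ref{T1} give the statement with $X^M$ in place of $X$.

Let $\varepsilon>\e^{-M}$. On the event $\{X^M_0<\varepsilon\}$, both $X$ and $X^M$ stay in $[0,\varepsilon]$ until they first exceed $\varepsilon$, and afterwards they coincide up to a time shift by $T_M$. They are thus uniformly $\varepsilon$-close after a time-change which moves no instant by more than $T_M$. Under $\mathbb{N}$, both $X^M_0$ and $T_M$ tend to $0$ as $M\to\infty$. The convergence of $X^M$ therefore takes care of the event $\{X_0^M\geq\varepsilon\}$. By the usual converging-together argument, and since $X_T\geq1$, it only remains to check that $\mathbb{E}_x(T_M)/f(z)\to0$ as $M\to\infty$, uniformly in $z>M$.

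By \eqref{sil}, $\mathbb{E}_x(T_M)=C\int_{[0,z-M]}\e^{v-z}U_+(\d v)$. By \eqref{lap} and Lemma \ref{L4}(i),
$$U_+([z-j-1,z-j])\leq Cf(z-j-2)\leq Cf(z)/f(j+2)\,.$$
Hence $\mathbb{E}_x(T_M)/f(z)\leq C\sum_{j\geq M}\e^{-j}/f(j+2)$. This series converges, because $\log f(j)=o(j)$ by Lemma \ref{L4}(ii). \QED

\end{document}
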